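\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Solving the Flavoured DC-MMS Correspondence\\ of 4D Rank 1 SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum characters of the fractional level current algebras in the
Deligne-Cvitanovi\'c (DC) series agree with unitary WZW characters when the
flavour fugacities are off. We determine, to all orders in $q$, every fugacity
at which this agreement persists. For the $G_2$--$E_6$ correspondence there are
exactly five conjugacy classes, of orders $1,2,7,13,13$. The tenth roots of unity
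proposed earlier fail at order $q^6$. For $F_4$ there are exactly six classes, of
orders $1,3,5,13,17,17$. For any simple Lie algebra at any admissible level we
give an exact flavoured identity with a unitary character. At negative
admissible level we prove that the vacuum character can be proportional to a
given unitary WZW character at only finitely many fugacities, all of them roots
of unity. We also show that the embedding behind the $G_2$--$E_6$ correspondence
does not make the $G_2$ Higgs branch a sub-branch of the $E_6$ Higgs branch.
\end{abstract}

\section{Introduction}

The Schur operators of a 4-dimensional (4D) $\mathcal N=2$ superconformal field
theory (SCFT) form a non-unitary 2-dimensional (2D) chiral algebra, whose vacuum
character is the Schur index \cite{Beem,BR}. The simplest rank 1 theories give
current algebras of the Deligne-Cvitanovi\'c (DC) series at level
$k=-h^\vee/6-1$. Four Lie algebras of this series have a fractional, admissible
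level: $A_{1,-4/3}$, $A_{2,-3/2}$, $G_{2,-5/3}$ and $F_{4,-5/2}$. The first two
belong to Argyres-Douglas theories. No 4D theory is known for the other two.
Anomaly matching disfavours $F_4$ and leaves $G_2$ open \cite{STZ}.

Without fugacities, these vacuum characters are also characters of unitary
theories. Mukhi and Panda \cite{MP} related $A_{1,-4/3}$ to $A_{2,1}$, and Buican
and Laczko \cite{BL1} related $A_{2,-3/2}$ to $D_{4,1}$. Abhishek, Grover, Jatkar
and Singh \cite{AGJS} organised these examples into a \emph{unitarisation} map
from the DC series to the Mathur-Mukhi-Sen (MMS) series \cite{MMS}. They added
$G_{2,-5/3}\mapsto E_{6,1}$, and also $F_{4,-5/2}\mapsto F_{4,4}$, whose target
lies outside the MMS series. Other aspects of the unflavoured relation are
studied in \cite{Grover,CMS}, and related identities between affine and Virasoro
characters in \cite{AM}.

Much less is known with fugacities. Buican and Laczko \cite{BL2} proved that for
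$A_1$ at level $-2+2/u$ the relation survives at the $(u+1)$-th roots of unity.
In rank two, \cite{AGJS} compared expansions through order $q^5$. For $G_2$ they
listed 17 independent fugacities, including 7th, 10th and 13th roots of unity,
argued that these work at every order, and asked why these numbers occur. They
also proposed that the $G_2$ Higgs branch is a sub-branch of the $E_6$ Higgs
branch. The $F_4$ relation was left unflavoured.

In this paper we solve the flavoured problem for all four algebras. Section
\ref{sec:general} treats an arbitrary simple Lie algebra. We first rearrange the
Kac-Wakimoto formula into an identity with a unitary character that holds at all
fugacities. We then prove that a strict proportionality is possible only at
finitely many roots of unity, however the fugacities on the two sides are
identified. In section \ref{sec:G2} we solve $A_1$ at every admissible level as a
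warm-up, and then the $G_2$--$E_6$ correspondence. The three kinds of roots of
unity in \cite{AGJS} have different explanations. The 7th roots are fixed by the
map that exchanges long and short roots, the 13th roots are solutions because a
certain modular form has too many zeros, and the 10th roots are not solutions.
That section ends with the Higgs branch proposal. In section \ref{sec:rest} we
solve $A_2$ and $F_4$. The $F_4$ case is the hardest, and we reduce it to the
periodic orbits of a piecewise linear map. Section \ref{sec:concl} contains our
conclusions, and the appendices contain conventions and the longer arguments.

\section{The flavoured correspondence}\label{sec:general}

Let $\mathfrak g$ be simple of rank $r$ and lacing number $\nu\in\{1,2,3\}$. A
fugacity $y=e^{2\pi iz}$ is any point of the complex maximal torus, and a
\emph{class} is a Weyl orbit of fugacities. The remaining notation is in
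appendix \ref{app:not}. Write
\begin{equation}
\kappa=k+h^\vee=p/u,\qquad \gcd(p,u)=1,\qquad \ell=\gcd(u,\nu).
\end{equation}
The level is admissible if $\ell=1$ and $p\ge h^\vee$, or if $\ell>1$ and
$p\ge h$. Put $M=Q^\vee$ in the first case and $M=Q$ in the second. The integral
Weyl group of the vacuum is $W\ltimes uM$, and the Kac-Wakimoto formula
\cite{KW88,KW08} reads
\begin{equation}\label{KW}
\chi_0(q,y)=\frac{F(\tau,z)}{q^{\dim\mathfrak g/24}A_\rho(y)D(q,y)},\qquad
F(\tau,z)=\sum_{\mu\in\rho+pM}q^{|\mu|^2/2\kappa}A_\mu(y),
\end{equation}
where $D(q,y)=\prod_{n\ge1}\det(1-q^n\Ad y)$. The case $\ell>1$, which contains
$G_{2,-5/3}$ and $F_{4,-5/2}$, is treated in detail in \cite{AvE,KW25}. We define
the normalised numerator $N$ by
\begin{equation}\label{N}
F=q^{|\rho|^2/2\kappa}A_\rho(y)\,N(q,y),\qquad\text{so that}\qquad
\chi_0=q^{-c_{2D}/24}\,N/D .
\end{equation}
It is a power series in $q$ with constant term 1. Its coefficients are integer
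combinations of characters of $\mathfrak g$.

\subsection{Unitarisation at any admissible level}

If $\ell=1$, let $\mathfrak g'=\mathfrak g$ and $\alpha'=\alpha$. If $\ell>1$, let
$\mathfrak g'$ be the Langlands dual, with roots $\alpha'=\alpha^\vee/\sqrt\nu$.
Let $\sigma$ be multiplication by $u/\sqrt\ell$. Then
\begin{equation}
\sigma\alpha=u_\alpha\alpha',\qquad \sigma\omega_i=u_{\alpha_i}\omega_i',\qquad
u_\alpha=\begin{cases}u&\alpha\text{ long},\\ u/\ell&\alpha\text{ short}.\end{cases}
\end{equation}
A fugacity $y$ of $\mathfrak g'$ gives a fugacity $\sigma y$ of $\mathfrak g$
through $(\sigma y)^\mu=y^{\sigma\mu}$. For $\ell=1$ this is just $y^u$. Set
\begin{equation}
K=pu/\ell,\qquad k'=K-h^\vee(\mathfrak g'),\qquad \Lambda=\sigma\rho-\rho' .
\end{equation}
The weight $\Lambda$ is dominant integral. The pairing of $\sigma\rho$ with the
coroot of the highest root of $\mathfrak g'$ is $u(h^\vee-1)$ if $\ell=1$, and
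$(u/\ell)(h-1)$ otherwise. Both are less than $K$, so $\Lambda$ is integrable at
level $k'$. Let $\chi_\Lambda$ be its character in the unitary WZW model
$\mathfrak g'_{k'}$. \emph{For every admissible level and all fugacities,}
\begin{equation}\label{exact}
\chi_\Lambda(q,y)=\chi_0(q,\sigma y)\prod_{\alpha>0}
\frac{\vartheta\big(u_\alpha(\alpha',z)\big)}{\vartheta\big((\alpha',z)\big)},
\end{equation}
\emph{where} $\vartheta(t)=\sin(\pi t)\prod_{n\ge1}(1-q^ne^{2\pi it})(1-q^ne^{-2\pi it})$.

To see this, note that the coroot lattice of $\mathfrak g'$ is
$Q'^\vee=\sqrt\ell\,M$. Hence
\begin{equation}
\sigma(\rho+pM)=\Lambda+\rho'+KQ'^\vee,\qquad
\frac{|\sigma\mu|^2}{2K}=\frac{|\mu|^2}{2\kappa},\qquad
A_{\sigma\mu}(y)=A_\mu(\sigma y).
\end{equation}
So the Weyl-Kac numerator of $\chi_\Lambda$ at $y$ equals $F$ at $\sigma y$, term
by term. The ratio of the two denominators is the product in \eqref{exact}.

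At $y=1$ we obtain $\chi_\Lambda=\big(\prod_{\alpha>0}u_\alpha\big)\chi_0$. Table
\ref{tab:DC} shows that this contains the four unflavoured vacuum character
relations recalled in the introduction.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mathfrak g_k$&$(p,u)$&$\mathfrak g'_{k'}$&$\dim\Lambda$&conformally embedded in\\
\hline
$A_{1,-4/3}$&$(2,3)$&$A_{1,4}$&3&$A_{2,1}$\\
$A_{2,-3/2}$&$(3,2)$&$A_{2,3}$&8&$D_{4,1}$\\
$G_{2,-5/3}$&$(7,3)$&$G_{2,3}$&27&$E_{6,1}$\\
$F_{4,-5/2}$&$(13,2)$&$F_{4,4}$&4096&--\\
\hline
\end{tabular}
\caption{The unitary partners of the admissible DC algebras.}\label{tab:DC}
\end{table}

\subsection{The matching equation}

Suppose $u>1$ and $\mathfrak g'\cong\mathfrak g$, and identify the two root
systems. The problem posed in \cite{BL2,AGJS} is to solve
\begin{equation}\label{match}
\chi_\Lambda(q,y)=\cN\,\chi_0(q,y)
\end{equation}
with $\cN$ independent of $q$. The equality of numerators above gives
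\begin{equation}\label{ratio}
\frac{\chi_\Lambda(q,y)}{\chi_0(q,y)}=\ch_\Lambda(y)\,\frac{N(q,\sigma y)}{N(q,y)},
\qquad
\ch_\Lambda(y)=\frac{A_\rho(\sigma y)}{A_\rho(y)}
=\prod_{\alpha>0}\frac{\sin\pi u_\alpha(\alpha',z)}{\sin\pi(\alpha',z)} .
\end{equation}
Thus $\cN=\ch_\Lambda(y)$. On the hypersurface $\ch_\Lambda=0$ both sides of
\eqref{match} vanish identically in $q$. We discard these points, and reserve the
word \emph{solution} for $\cN\ne0$. The solutions are then the points where
\begin{equation}\label{master}
N(q,\sigma y)=N(q,y),\qquad \ch_\Lambda(y)\neq0 .
\end{equation}

One family is now visible. \emph{If $\sigma y=wy$ for an automorphism $w$ of the
root system, then $y$ is a solution.} Indeed, $N$ is invariant under $w$. Also,
the same number of roots take the value 1 on $y$ and on $\sigma y$. Hence
$y^{u_\alpha\alpha'}=1$ only if $y^{\alpha'}=1$, and $\ch_\Lambda(y)\ne0$.

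\subsection{Why the fugacities are discrete}\label{sec:rigid}

One might hope for a continuous correspondence after a better identification of
the fugacities, for instance one that uses all six fugacities of $E_6$. This is
impossible.

\emph{Let $k<0$ be admissible. Let $\psi(q,x)$ be a linear combination of the
integrable characters of any semisimple Lie algebra at fixed positive levels.
There are only finitely many pairs of complex fugacities $(x,y)$ such that}
\begin{equation}\label{general}
\psi(q,x)=\cN q^s\chi_0(q,y)\qquad\text{for some }\cN\ne0,\ s\in\mathbb R .
\end{equation}
\emph{In each of them $x$ and $y$ have finite order, and $s=0$. Likewise
\eqref{match} has finitely many solutions, all of finite order, for either sign
of $k$.}

It is classical that a Jacobi form becomes a modular form at a torsion point
\cite{EZ}. What we need is a converse. Collect all chemical potentials into
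$z\in\mathbb C^R$, using a basis of coroots, and put $\Phi(\tau,z)=\psi/\chi_0$.
Each character is a ratio of theta series of rational lattices of equal rank
\cite[ch.~13]{Kac}. So $\Phi$ is meromorphic, and there is an integer $m>0$ such
that $\Phi(\tau+m,z)=\Phi(\tau,z)$ and
\begin{align}
\Phi\Big(\frac{\tau}{c\tau+1},\frac z{c\tau+1}\Big)
&=e^{\pi icB(z,z)/(c\tau+1)}\,\Phi(\tau,z),&&c\in m\Z,\label{J1}\\
\Phi(\tau,z+\lambda\tau+\mu)&=e^{-\pi iB(\lambda,\lambda\tau+2z)}\,\Phi(\tau,z),
&&\lambda,\mu\in m\Z^R.\label{J2}
\end{align}
Here $B$ is the sum of the invariant forms, weighted by the levels of $\psi$ and
by $-k$. It is positive definite. For \eqref{match} we take instead
$B(z,z)=(k'-k)(z,z)$, which is positive definite because $pu/\ell>p/u$. The
function
\begin{equation}
\|\Phi\|(\tau,z)=|\Phi(\tau,z)|\,e^{-\pi B(\im z,\im z)/\im\tau}
\end{equation}
is invariant under \eqref{J1} and \eqref{J2}.

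Let $z_0$ satisfy \eqref{general}, and let $U$ be the set of $\tau$ for which
$\Phi$ is holomorphic at $(\tau,z_0)$. It contains all $\tau$ with $\im\tau$
large, so its complement is discrete, and $\Phi(\tau,z_0)=\cN q^s$ throughout
$U$. With $\tau_c=\tau/(c\tau+1)$, invariance gives
\begin{equation}\label{recur}
\|\Phi\|(\tau_c,z_0)=\|\Phi\|(\tau,z_0+c\tau z_0),\qquad c\in m\Z .
\end{equation}
Moreover $\tau_c\in U$ whenever $\Phi$ is holomorphic at the point on the right.
The proof has three steps.

\begin{itemize}
\item \emph{$z_0$ is real and $s=0$.} Fix $\tau\in U$. The torus
$\mathbb C^R/m(\Z^R\tau+\Z^R)$ is compact, so $c\tau z_0\to0$ in it along some
sequence $c\to\infty$. The right side of \eqref{recur} then tends to
$\|\Phi\|(\tau,z_0)\ne0$. The left side is
$|\cN e^{2\pi is\tau_c}|\,e^{-\pi B(\im z_0,\im z_0)/\im\tau_c}$, with
$\tau_c\to0$. This forces $\im z_0=0$. The limit now reads $|\cN|=|\cN q^s|$, so
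$s=0$.

\item \emph{$z_0$ is rational.} Otherwise the closure of $m\Z z_0$ in
$\mathbb R^R/m\Z^R$ is an infinite compact group, and it contains the image of a
line $\mathbb Re$ with $e\ne0$. For small real $t$, let $cz_0\to te$ in this
group. Then \eqref{recur} gives $\|\Phi\|(\tau,z_0+t\tau e)=|\cN|$. Expand
\begin{equation}
\log\big(\Phi(\tau,z_0+\xi e)/\cN\big)=f_1(\tau)\xi+f_2(\tau)\xi^2+\cdots .
\end{equation}
At order $t^2$ we find $\re(\tau^2f_2)=\pi B(e,e)\im\tau$ on $U$. Since $f_2$ is
holomorphic, $f_2=-\pi iB(e,e)/\tau+ib/\tau^2$ for a real constant $b$. But $f_2$
has period $m$. This requires $B(e,e)=0$, a contradiction.

\item \emph{The set is finite.} Since $s=0$, the number $\cN$ is the coefficient
of $q^{-c_{2D}/24}$ in $\psi$, a Laurent polynomial in $x$. So \eqref{general} is
a system of polynomial equations together with $\cN(x)\neq0$, and it defines a
complex algebraic variety. By the previous step this variety is countable, hence
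finite.
\end{itemize}

Discreteness therefore comes from the opposite signs of the levels in a unitary
4D theory and in a unitary 2D theory.

\section{$G_2$--$E_6$ correspondence and the Higgs branch}\label{sec:G2}

We now solve \eqref{master} explicitly, starting in rank one.

\subsection{$A_1$ at every admissible level}

Put $v=y^\alpha=e^{2i\theta}$, so that $\sigma$ sends $v$ to $v^u$. Then
\begin{equation}
N=\sum_{n\in\Z}q^{un(pn+1)}C_n,\qquad C_n=\cos2pn\theta+\cot\theta\,\sin2pn\theta .
\end{equation}
The exponents are distinct, and $C_{n+1}+C_{n-1}=2\cos(2p\theta)C_n$. So $N$
carries the same information as the two numbers $\cos2p\theta$ and
$\cot\theta\sin2p\theta$. If $v^p\ne\pm1$, these determine $v$ up to inversion. If
$v^p=\pm1$, the second number vanishes, except at $v=1$. Hence \emph{the
solutions for $A_1$ at level $-2+p/u$ are exactly}
\begin{equation}
v^{u+1}=1,\qquad v^{u-1}=1,\qquad v^p=1,\qquad\text{and, for odd $u$,}\quad v^p=-1 .
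\end{equation}
None of these has $v^u=1\ne v$, so $\cN\neq0$. For $p=2$ the first family is that
of \cite{BL2}. For $A_{1,-4/3}$ the full list reduces to $v^4=1$.

\subsection{All solutions of the $G_2$--$E_6$ correspondence}

Let $y_1,y_2,y_3$, with $y_1y_2y_3=1$, be the values of $y$ on three short roots.
Under the conformal embedding $G_{2,3}\subset E_{6,1}$, the character
$\chi^{E_{6,1}}_{\bf27}$ restricts to $\chi^{G_{2,3}}_{\bf27}$ (see \cite{AGJS}).
So \eqref{exact} becomes
\begin{equation}
\chi^{E_{6,1}}_{\bf27}(q,y)=\chi_0^{G_{2,-5/3}}(q,\sigma y)
\prod_{i=1}^3\frac{\vartheta(3z_i)}{\vartheta(z_i)},\qquad y_i=e^{2\pi iz_i},
\end{equation}
where $\sigma y$ is conjugate to $(y_1/y_2,\,y_2/y_3,\,y_3/y_1)$. This is the form
of the correspondence that holds for all $y$. \emph{The strict matching
\eqref{match} holds exactly on the five classes of table \ref{tab:G2}.}

\begin{table}[ht]
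\centering
\begin{tabular}{|c|c|c|c|}
\hline
order&$(y_1,y_2,y_3)$&points in the class&$\cN$\\
\hline
1&$(1,1,1)$&1&27\\
2&$(-1,-1,1)$&3&3\\
7&$(\zeta_7,\zeta_7^2,\zeta_7^4)$&12&$-1$\\
13&$(\zeta_{13},\zeta_{13}^3,\zeta_{13}^9)$&12&1\\
13&$(\zeta_{13}^2,\zeta_{13}^5,\zeta_{13}^6)$&12&1\\
\hline
\end{tabular}
\caption{All solutions for $G_{2,-5/3}$. Here $\zeta_n=e^{2\pi i/n}$.}\label{tab:G2}
\end{table}

We use the coordinates $X=2+\sum_{\rm short}y^\alpha$ and
$Y=2+\sum_{\rm long}y^\alpha$ on the space of classes. Appendix \ref{app:G2} gives
\begin{gather}
N=1-q^2\ch_{\bf27}+q^3\ch_{\bf64}-q^6\ch_{\bf286}+O(q^8),\label{NG2}\\
\sigma(X,Y)=\big(Y,\;X[(X-3)^2-3Y]\big),\label{sigG2}\\
\ch_{\bf14}=X+Y-2,\qquad \ch_{\bf27}=X^2-4X+3-Y,\qquad \ch_{\bf64}=XY,\label{chG2}\\
\ch_{\bf286}=X(\ch_{\bf14}^2-1)+(X-1)^2(\ch_{\bf14}-X^2+3X).\label{286}
\end{gather}
At orders $q^2$ and $q^3$, condition \eqref{master} reads
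\begin{equation}
Y^2-4Y-X[(X-3)^2-3Y]=X^2-4X-Y,\qquad XY\,[(X-3)^2-3Y-1]=0 .
\end{equation}
We solve the first equation on each factor of the second.
\begin{itemize}
\item If $X=0$, then $Y=0$ or $Y=3$. The point $(0,0)$ is the class of order 2.
The point $(0,3)$ has $\ch_{\bf27}=0$ and is discarded.
\item If $Y=0$ and $X\ne0$, then $X^2-5X+5=0$. These are the classes of
$(\zeta_{10},\zeta_{10}^2,\zeta_{10}^7)$ and $(\zeta_{10},\zeta_{10}^3,\zeta_{10}^6)$.
\item If $(X-3)^2-3Y=1$, then $(Y-X)(X+Y-3)=0$. For $Y=X$ we get $(8,8)$ and
$(1,1)$, of orders 1 and 7. For $Y=3-X$ we get $X^2-3X-1=0$, which gives the two
classes of order 13.
\end{itemize}
These seven classes are the ones represented in the list of \cite{AGJS}. The
series \eqref{NG2} has no $q^4$ or $q^5$ term, so all seven pass every test
through order $q^5$.

At order $q^6$ there is a new condition. On the classes of order 10 we have
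$X^2=5X-5$ and $\sigma(X,0)=(0,5-X)$. Then \eqref{286} gives
$\ch_{\bf286}(y)=X-2$, while $\ch_{\bf286}(\sigma y)=3-X$. Since
$\ch_{\bf27}(y)=X-2$ and $(X-2)(2X-5)=X$, equation \eqref{ratio} yields
\begin{equation}
\chi^{G_{2,3}}_{\bf27}-\ch_{\bf27}\,\chi_0^{G_{2,-5/3}}
=q^{5/12}\Big(\frac{5\pm\sqrt5}{2}\,q^6+O(q^7)\Big).
\end{equation}
So the tenth roots of unity, which make up six of the 17 entries in \cite{AGJS},
are not solutions.

The classes $(8,8)$, $(0,0)$ and $(1,1)$ are fixed by \eqref{sigG2}, and are
therefore solutions to all orders.\footnote{For $G_{2,-5/3}$ and $F_{4,-5/2}$,
the map $\sigma$ is the one that defines the Ree groups ${}^2G_2(3)$ and
${}^2F_4(2)$ \cite{Steinberg}. Its fixed classes correspond to their semisimple
classes. We do not use this fact.} The two classes of order 13 are exchanged by
$\sigma$. We prove in appendix \ref{app:spor} that they are also solutions to all
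orders, which completes table \ref{tab:G2}.

\subsection{The $G_2$ Higgs branch}

The Higgs branch of the $E_6$ theory is the minimal nilpotent orbit closure
$\overline{\mathcal O}_{\min}(E_6)\subset\mathfrak e_6$. That of a $G_2$ theory
would be $\overline{\mathcal O}_{\min}(G_2)$ \cite{BR}. The proposal of
\cite{AGJS} is to find the second inside the first by restricting the fugacities
to the conformally embedded $G_2$, under which $\bf78=14\oplus64$. However,
\emph{for this embedding every $G_2$-equivariant map
$\mathcal O_{\min}(G_2)\to\overline{\mathcal O}_{\min}(E_6)$ is zero.}

Let $e_\theta\in\mathfrak g_2$ be the highest root vector. It is fixed by the
maximal unipotent subgroup and by the $SL_2$ of the short simple root, so the
same holds for its image. The first condition makes the image a combination of
the highest weight vectors of $\bf14$ and $\bf64$. The $\bf64$ has highest weight
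$\rho$, so the second condition removes that component. The image is thus a
multiple of $e_\theta$. A non-zero multiple lies in an $\mathfrak{sl}_2$ triple
whose Cartan element $\theta^\vee$ has the eigenvalue $(\rho,\theta^\vee)=3$ on
$\mathfrak e_6$. For a minimal nilpotent element of $\mathfrak e_6$ the largest
such eigenvalue is 2. Hence the image is zero.

The other familiar embedding, $G_2\subset D_4\subset E_6$, does map one minimal
orbit into the other. It plays no part in the character identity, since the
$\bf27$ is reducible under it. It also gives the $G_2$ currents the level $-3$ of
the $E_6$ theory rather than $-5/3$.

\section{The rest of the DC-MMS series}\label{sec:rest}

\subsection{$A_{2,-3/2}$ to $D_{4,1}$}

This level is boundary admissible, meaning $\ell=1$ and $p=h^\vee$. At any such
level $N(q,y)=D(q^u,y)$ \cite{KW17}. The series
$\log D=-\sum_{j\ge1}\frac{q^j}{j(1-q^j)}\operatorname{tr}\Ad y^j$ determines the
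traces one after another. Hence, \emph{at a boundary admissible level of any
$\mathfrak g$, the solutions are the $y$ for which $\Ad y$ and $\Ad y^u$ have the
same eigenvalues with the same multiplicities.} Comparing the multiplicities of
the eigenvalue 1 shows that $\cN\neq0$ at these points.

For $A_{2,-3/2}$ let $v_1,v_2,v_3$, with $v_1v_2v_3=1$, be the values of $y$ on
three roots. Squaring must permute the three pairs $\{v_i^{\pm1}\}$. A fixed pair
consists of cube roots of unity, a 2-cycle of fifth roots, and a 3-cycle of
seventh or ninth roots. The product condition excludes fifth and ninth roots,
because $\pm1\pm2\not\equiv0$ mod 5 and $\pm1\pm2\pm4\not\equiv0$ mod 9. There
remain the 9 triples of cube roots with product 1, and the 12 permutations of
$(\zeta_7,\zeta_7^2,\zeta_7^4)^{\pm1}$. Each has three lifts to $SU(3)$, so
\emph{there are exactly 63 solutions.} They include points of order 21, which are
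absent from the list in \cite{AGJS}.

\subsection{$F_{4,-5/2}$ to $F_{4,4}$}\label{sec:F4}

We use the orthonormal coordinates of appendix \ref{app:F4}. By \eqref{ratio},
$\cN=\prod2\cos\pi(\alpha,z)$, the product running over the twelve positive short
roots. \emph{The solutions are exactly the six classes of table \ref{tab:F4}.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
order $n$&$nz$&$n(b_0,b_1,b_2,b_3,b_4)$&$\cN$\\
\hline
1&$(0,0,0,0)$&$(1,0,0,0,0)$&4096\\
3&$(2,1,1,0)$&$(0,0,1,0,0)$&$-8$\\
5&$(3,1,0,0)$&$(1,1,0,0,2)$&$-4$\\
13&$(8,3,2,1)$&$(2,1,1,2,2)$&1\\
17&$(9,4,2,1)$&$(4,2,1,2,2)$&$-1$\\
17&$(12,4,3,1)$&$(1,1,2,2,4)$&$-1$\\
\hline
\end{tabular}
\caption{All solutions for $F_{4,-5/2}$. The $b_i$ are the alcove coordinates of
appendix \ref{app:F4}.}\label{tab:F4}
\end{table}

The first four classes are fixed by $\sigma$, as \eqref{fold} shows, so they are
solutions. The last two are exchanged by $\sigma$ and are treated in appendix
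\ref{app:spor}. To show that there are no others, we study \eqref{master} near
$q=1$ and $q=-1$ instead of $q=0$. Let $\widehat W=W\ltimes Q^\vee$, and put
\begin{equation}
x_0=\rho^\vee/13,\qquad \Omega=\widehat Wx_0,\qquad
\delta(z)=\min_{x\in\Omega}|z-x|^2 .
\end{equation}
Let $y=e^{2\pi iz}$ be a solution. By section \ref{sec:rigid}, $z$ is rational.

\begin{itemize}
\item \emph{The limit $q\to1$.} By \eqref{poisson}, $F$ is a sum of Gaussians
centred on $\Omega$. The points of a regular orbit nearest to $z$ lie in the
alcoves whose closures contain $z$, so they form one orbit of the stabiliser of
$z$. Appendix \ref{app:decay} then shows that $N(q,y)$ has decay rate
$\delta(z)$. Therefore
\begin{equation}\label{d1}
\delta(z)=\delta(\sigma z).
\end{equation}

\item \emph{The order of $y$ is odd.} Let $L$ be the group of vectors of odd
order modulo $Q^\vee$. It contains $\Omega$. For rational $v\neq0$, let $j(v)$ be
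the largest integer $j$ with $v\in\sigma^jL$, and put $j(0)=\infty$. The vectors
of $Q\setminus Q^\vee$ have odd norm, $\sigma Q=Q^\vee$, and $\sigma$ doubles
norms. Hence the 2-adic valuation of $|v|^2$ is $j(v)+1$. If $y$ had even order,
then $j(z)<0$. For all $x,x'\in\Omega$ we would have
$j(z-x)=j(z)<j(\sigma z-x')$, contradicting \eqref{d1}.

\item \emph{The limit $q\to-1$.} The shift $\tau\to\tau+\frac12$ multiplies the
term $y^\mu$ of $F$ by $(-1)^{|\mu|^2}$, which is $+1$ exactly for
$\mu\in Q^\vee$. So
\begin{equation}
F(\tau+\tfrac12,z)=\tfrac12\sum_{\xi\in Q/Q^\vee}F(\tau,z+\xi)-F(\tau,z).
\end{equation}
The four translates $\Omega+\xi$ are disjoint because $Q\cap L=Q^\vee$. This is
therefore a Gaussian sum on $\Omega+Q$ with no vanishing coefficient. Since
$\sigma x_0\in\Omega$, we have $\Omega+Q=\sigma^{-1}\Omega$, which is a regular
orbit of $\sigma^{-1}\widehat W\sigma=W\ltimes Q$. Its points nearest to $z$ form
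one orbit of the stabiliser of $z$ in that group. This stabiliser lies in
$\widehat W$, because $z-wz\in Q$ implies $z-wz\in Q\cap L=Q^\vee$. Appendix
\ref{app:decay} applies again, and $N(-q,y)$ has decay rate
$\frac12\delta(\sigma z)$. The same reasoning holds at $\sigma z$, so
\begin{equation}\label{d2}
\delta(\sigma z)=\delta(\sigma^2z).
\end{equation}

\item \emph{Galois conjugation.} As the order of $y$ is odd, $\sigma^2y=y^2$ is a
Galois conjugate of $y$, and it also satisfies \eqref{master}. Repeating
\eqref{d1} and \eqref{d2}, we see that $\delta(\sigma^iz)$ is independent of $i$.
The sequence $\sigma^iy$ is periodic, since 2 is invertible modulo the order.
\end{itemize}

Every solution thus lies on a periodic orbit of $\sigma$ along which $\delta$ is
constant. In appendix \ref{app:orbits} we show that the only classes on such
orbits are those of table \ref{tab:F4}.

\section{Conclusions}\label{sec:concl}

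We have found all fugacities at which the vacuum characters of $A_{1,-4/3}$,
$A_{2,-3/2}$, $G_{2,-5/3}$ and $F_{4,-5/2}$ are proportional to their unitary
partners. For $G_2$ and $F_4$ the answers have the same shape. They consist of
the classes fixed by $\sigma$, together with one pair of classes exchanged by it,
of order 13 and 17 respectively. This answers the question raised in
\cite{AGJS} and corrects the list given there. The identity \eqref{exact} and the
finiteness result of section \ref{sec:rigid} hold for every simple Lie algebra.

The $G_2$--$E_6$ correspondence is one case of \eqref{exact}, which holds at every
admissible level whether or not a 4D theory exists. It also does not lift to an
equivariant inclusion of Higgs branches. These facts do not exclude a $G_2$ SCFT,
and its existence remains open. We have not treated the non-admissible levels of
$D_4$, $E_6$, $E_7$ and $E_8$. We have also not listed the solutions with all six
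$E_6$ fugacities left free, although we have shown that there are finitely many.

\appendix

\section{Notations and conventions}\label{app:not}

Long roots have norm $|\alpha|^2=2$, and $\alpha^\vee=2\alpha/|\alpha|^2$. We
write $Q$ and $Q^\vee$ for the root and coroot lattices, $W$ for the Weyl group,
$\omega_i$ for the fundamental weights, $\rho$ and $\rho^\vee$ for the half sums
of positive roots and coroots, and $h$ and $h^\vee$ for the Coxeter and dual
Coxeter numbers. The chemical potential $z$ is defined modulo $Q^\vee$, and
\begin{equation}
q=e^{2\pi i\tau},\quad y^\mu=e^{2\pi i(\mu,z)},\quad
A_\mu(y)=\sum_{w\in W}\det(w)\,y^{w\mu},\quad \ch_\lambda=A_{\lambda+\rho}/A_\rho .
\end{equation}
A point $z$ is regular if $A_\rho(y)\ne0$.

For $G_2$ and $F_4$, the lattices $Q$ and $Q^\vee$ are dual to each other, and we
identify $\mathfrak g'$ with $\mathfrak g$ by reversing the Dynkin diagram. At the
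DC levels $u=\nu$ and $p=h+1$. The map $\sigma$ is then symmetric, it normalises
$W$, and
\begin{equation}\label{sigprop}
\sigma^2=\nu,\qquad \sigma Q=Q^\vee,\qquad \sigma\rho=\rho^\vee .
\end{equation}
The leading exponent $n_0=|\rho|^2/2\kappa$ of $F$ is 1 for $G_2$ and 3 for $F_4$.

\subsection{Elements of $G_2$}\label{app:G2}

The terms of $N$ below $q^8$ come from $\mu=\rho$ and from $\mu=\rho-7\alpha$ with
$\alpha$ positive and short. The latter have grades
$7-(\rho,\alpha^\vee)=2,3,6$. With the short node first, their Dynkin labels are
$(-6,1)$, $(8,-6)$ and $(-13,8)$. Five, four and three simple reflections take
them to $(3,1)$, $(2,2)$ and $(2,3)$. This gives \eqref{NG2}, in agreement with
\cite{AGJS}.

The map $\sigma$ sends short roots to long roots, and long roots to three times
short roots. So $X(\sigma y)=Y(y)$ and $Y(\sigma y)=X(y^3)$. The elementary
symmetric functions of $y_1,y_2,y_3$ obey $e_1+e_2=X-2$ and $e_1e_2=Y+1$. Newton's
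identities give $X(y^3)=e_1^3+e_2^3-6e_1e_2+8$, and \eqref{sigG2} follows.

We have $\ch_{\bf7}=X-1$ and $\ch_{\bf14}=X+Y-2$, so $(X,Y)$ determines the class.
Equations \eqref{chG2} and \eqref{286} follow by using in turn
\begin{align*}
\bf7\otimes7&=\bf1+7+14+27,& \bf14\otimes14&=\bf1+14+27+77+77',\\
\bf7\otimes14&=\bf7+27+64,& \bf7\otimes64&=\bf14+27+64+77+77'+189,\\
\bf7\otimes27&=\bf7+14+27+64+77,& \bf7\otimes77'&=\bf64+189+286 .
\end{align*}
The intermediate results are
$\ch_{\bf77'}=\ch_{\bf14}^2-1-X\ch_{\bf27}+\ch_{\bf7}\ch_{\bf14}$ and
$\ch_{\bf286}=\ch_{\bf7}(\ch_{\bf77'}-\ch_{\bf64})+\ch_{\bf14}^2-1$.

\subsection{Elements of $F_4$}\label{app:F4}

The long roots are $\pm e_i\pm e_j$. The short roots are $\pm e_i$ and
$\frac12(\pm1,\pm1,\pm1,\pm1)$. Thus $Q=\Z^4\cup(\Z+\frac12)^4$, and $Q^\vee$
consists of the integer vectors with even sum. Every vector of $Q$ has integer
norm, and the norm is even exactly on $Q^\vee$. We take
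\begin{gather}
\omega_1=(1,1,0,0),\quad\omega_2=(2,1,1,0),\quad
\omega_3=\tfrac12(3,1,1,1),\quad\omega_4=(1,0,0,0),\\
\sigma z=(z_1+z_2,\;z_1-z_2,\;z_3+z_4,\;z_3-z_4).
\end{gather}
Write $z=\sum_{i=1}^4b_i\omega_i$ and define $b_0$ by
\begin{equation}\label{level}
b_0+2b_1+3b_2+2b_3+b_4=1 .
\end{equation}
Each class of real $z$ has exactly one point in the alcove $b_0,\dots,b_4\ge0$.

\section{Modular properties of the $G_2$ and $F_4$ numerators}

Poisson summation writes $F$ as a sum of Gaussians centred at the points
$x\in Q^\vee/p$, with coefficients proportional to $A_\rho(e^{2\pi ix})$. Only
regular $x$ contribute. The marks of the affine diagram sum to $h=p-1$, and only
the affine node has mark 1. So the only such point in the open alcove is
$x_0=\rho^\vee/p$. With $\Omega=\widehat Wx_0$ and
$\operatorname{sgn}(wx_0)=\det w$, we get
\begin{equation}\label{poisson}
F(\tau,z)=C\,\tau^{-r/2}\sum_{x\in\Omega}\operatorname{sgn}(x)\,
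e^{-\pi i\kappa(z-x,z-x)/\tau},\qquad C\ne0 .
\end{equation}

\subsection{Decay rates}\label{app:decay}

Let $\Omega'$ be a finite union of regular $\widehat W$-orbits. Let $g$ be a
nowhere vanishing function on it with $g(wx)=\det(w)g(x)$, and put
\begin{equation}
H_t(z)=A_\rho(y)^{-1}\sum_{x\in\Omega'}g(x)\,e^{-t|z-x|^2},
\end{equation}
extended by continuity to all real $z$. Suppose that the points of $\Omega'$
nearest to $z$ form one orbit of the stabiliser $\widehat W_z$. Then the
\emph{decay rate} $-\lim_{t\to\infty}t^{-1}\log|H_t(z)|$ equals the squared
distance from $z$ to $\Omega'$.

Indeed, $\widehat W_z$ is the finite reflection group of the roots with
$(\alpha,z)\in\Z$. We take the limit towards $z$ as in the proof of the Weyl
dimension formula. The orbit $\widehat W_zx$ then contributes
\begin{equation}
C_z\,g(x)\,e^{-t|z-x|^2}\prod_{\alpha>0,\ (\alpha,z)\in\Z}t\,(\alpha,x-z),
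\end{equation}
where $C_z\ne0$ depends only on $z$. The product is non-zero because $x$ is
regular, so the nearest orbit dominates. In section \ref{sec:F4} we apply this
with $\tau=\pi i\kappa/t$.

\subsection{The classes of order 13 and 17}\label{app:spor}

For $G_2$ take $n=13$, and let $z$ have the values $(1,3,-4)/13$ on three short
roots. For $F_4$ take $n=17$ and $z=(9,4,2,1)/17$. We need three facts.
\begin{enumerate}
\item We have $nz\in Q^\vee$, and $n|z|^2$ is even. It equals 2 for $G_2$ and 6
for $F_4$.
\item The point $\sigma^2y=y^\nu$ is conjugate to $y$, and every $y^d$ with
$n\nmid d$ is conjugate to $y$ or to $\sigma y$. For $G_2$, the squares mod 13 are
$\pm1,\pm3,\pm9$. They preserve the class, and $y^2$ is conjugate to $\sigma y$.
For $F_4$, the squares mod 17 are the powers of 2, and doubling acts on
$(9,4,2,1)$ mod 17 by a signed permutation. The reflection in
$\frac12(1,-1,-1,1)$ sends this vector to $(7,6,4,-1)$. Three times the result is
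$(4,1,-5,-3)$ mod 17, a signed permutation of $17\sigma z\equiv(-4,5,3,1)$.
\item The number $\cN=A_\rho(\sigma y)/A_\rho(y)$ is $1$ for $G_2$ and $-1$ for
$F_4$, on both classes. For $G_2$ this follows from \eqref{chG2}. For $F_4$, the
values of $17(\alpha,z)$ on the positive short roots are $1,\dots,8$ and
$1,2,4,9$, whose cosine products are $1$ and $-1$. The second class is a Galois
conjugate of the first.
\end{enumerate}
Define $f_z(\tau)=F(\tau,\sigma z)-\cN F(\tau,z)$. We must show that $f_z=0$.
Facts 2 and 3 give $F(\tau,\sigma^2z)=\cN^2F(\tau,z)$, and so
$f_{\sigma z}=-\cN f_z$. Therefore
\begin{equation}\label{pm}
f_{d\sigma^jz}=\pm f_z\qquad(n\nmid d,\ j=0,1).
\end{equation}

By \eqref{sigprop} we have $p\Omega=\sigma(W\rho+pQ)$. So \eqref{poisson} says
\begin{equation}
F(\tau,z)=C\,\tau^{-r/2}e^{-\pi i\kappa(z,z)/\tau}\,
F\Big(-\frac1{\nu\tau},\frac{\sigma z}{\nu\tau}\Big).
\end{equation}
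Also $F(\tau+1,z)=F(\tau,z)$. For $\nu=2,3$, these two transformations generate
$\Gamma_0(\nu)$ together with its Fricke coset. Let
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have
determinant $\nu^j$, where either $j=0$ and $\nu\mid c$, or $j=1$ and
$\nu\mid a,c,d$. With $z_j=\sigma^{-j}z$ we obtain
\begin{equation}
F(\gamma\tau,z)=C_\gamma(c\tau+d)^{r/2}e^{\pi i\kappa c(c\tau+d)|z_j|^2}
F\big(\tau,(c\tau+d)z_j\big),
\end{equation}
where $C_\gamma\neq0$ does not depend on $z$. Now suppose $\nu n\mid c$. Then
$\lambda=cz_j$ lies in $\nu Q$, and for such $\lambda$ a shift of the summation
variable in \eqref{KW} gives
$F(\tau,v+\lambda\tau)=e^{-\pi i\kappa(\lambda,\lambda\tau+2v)}F(\tau,v)$. The
remaining phase is $e^{-\pi i\kappa cd|z_j|^2}$, which equals 1 by fact 1. Writing
$d=\nu^jd'$, we find
\begin{equation}
F(\gamma\tau,z)=C_\gamma(c\tau+d)^{r/2}F(\tau,d'\sigma^jz),
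\end{equation}
and the same holds with $\sigma z$ in place of $z$.

By \eqref{pm}, the theta series $f_z$ is thus a holomorphic modular form of weight
$r/2$, with a character, on $\Gamma_0(\nu n)$. It is also an eigenfunction of the
Atkin-Lehner element with $j=1$. This element normalises $\Gamma_0(\nu n)$ and
moves $\infty$ to an inequivalent cusp. So $f_z$ has the same order at these two
cusps, measured in their local parameters.

The vacuum module has no null state at grade one, so $N=1+O(q^2)$ and
\begin{equation}
f_z=\cN A_\rho(y)\,q^{n_0}\big(N(q,\sigma y)-N(q,y)\big)=O(q^{n_0+2}).
\end{equation}
Hence $f_z$ has at least $2n_0+4$ zeros, which is 6 for $G_2$ and 10 for $F_4$.
By the valence formula \cite{Rankin}, a non-zero form of weight $r/2$ on a
subgroup of index $(\nu+1)(n+1)$ has $\frac r{24}(\nu+1)(n+1)$ zeros. This is
$14/3$ for $G_2$ and 9 for $F_4$. In both cases $f_z=0$, so both $y$ and
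$\sigma y$ satisfy \eqref{master}.

\section{Periodic orbits in the $F_4$ alcove}\label{app:orbits}

In alcove coordinates, $\sigma z$ is given by the first line below. Reflecting in
the nodes 0, 1 and 2 in turn, as far as needed, brings it back to the alcove:
\begin{equation}\label{fold}
\begin{array}{lll}
\text{I}:&(b_0-b_2-b_3-b_4,\ b_4,\ b_3,\ 2b_2,\ 2b_1),& b_2+b_3+b_4\le b_0,\\
\text{II}:&(b_2+b_3+b_4-b_0,\ b_0-b_2-b_3,\ b_3,\ 2b_2,\ 2b_1),& 0\le b_0-b_2-b_3\le b_4,\\
\text{III}:&(b_4,\ b_2+b_3-b_0,\ b_0-b_2,\ 2b_2,\ 2b_1),& b_2\le b_0\le b_2+b_3,\\
\text{IV}:&(b_4,\ b_3,\ b_2-b_0,\ 2b_0,\ 2b_1),& b_0\le b_2 .
\end{array}
\end{equation}
In the alcove $\delta(z)=|z-x_0|^2$, with $x_0=(2,1,1,2,2)/13$. Put
$\epsilon=\frac{13}2|z-x_0|^2$. The affine map III fixes $x_0$ and doubles squared
distances, so it sends $\epsilon$ to $2\epsilon$. The maps IV, II and I are
obtained by following III with the reflections $s_2$, $s_1$ and $s_0s_1$. For
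these nodes $|s_iv-x_0|^2=|v-x_0|^2+2b_i(v)b_i(x_0)$. So $\epsilon$ is unchanged
by a step exactly when
\begin{equation}
\begin{array}{ll}
\text{I}:\ \epsilon=3(b_0-b_2-b_3)-2b_4,\qquad&\text{II}:\ \epsilon=b_0-b_2-b_3,\\
\text{III}:\ \epsilon=0,&\text{IV}:\ \epsilon=b_2-b_0 .
\end{array}
\end{equation}

Consider a periodic orbit $(P_i)_{i\in\Z}$ with constant $\epsilon$. If
$\epsilon=0$, it is the fixed point $x_0$, of order 13. Otherwise divide all the
coordinates by $\epsilon$. Assign the common wall of I and II to II. Each $P_i$
then has exactly one of the following three types, and has the successor shown:
\begin{equation}
\begin{array}{llll}
\text{A}:& b_0=b_2+b_3+\frac{1+2b_4}3,\ \ b_4<1,&\mapsto&
\big(\frac{1-b_4}3,\ b_4,\ b_3,\ 2b_2,\ 2b_1\big),\\[2pt]
\text{B}:& b_0=b_2+b_3+1,\ \ b_4\ge1,&\mapsto&(b_4-1,\ 1,\ b_3,\ 2b_2,\ 2b_1),\\[2pt]
\text{C}:& b_0=b_2-1,&\mapsto&(b_4,\ b_3,\ 1,\ 2b_2-2,\ 2b_1).
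\end{array}
\end{equation}
The identity $(\frac13,0,0,0,0)$ is a fixed point of type A. Assume from now on
that the orbit is not this point.

\paragraph{Type A does not occur.}
The successor of a point of type A has $b_0=\beta\in(0,\frac13]$. It cannot have
type B, and it has type A only for the identity. So it has type C. Every point of
type A therefore has $b_3=1+\beta>1$. Let $P_0=(b_0,w,x,1+\beta,1-3\beta)$ be such
a point. Then
\[
P_1=(\beta,\,1-3\beta,\,1+\beta,\,2x,\,2w),\qquad
P_2=(2w,\,2x,\,1,\,2\beta,\,2-6\beta).
\]
The point $P_2$ does not have type A, since $2\beta<1$. If it has type B, then
$P_3=(1-6\beta,1,2\beta,2,4x)$. This has $b_0<b_3$ and $b_2<1$, so it has no type.
Hence $P_2$ has type C, and $w=0$. Now $P_{-1}$ has neither type A nor type B, so
$x=1$ and $P_3=(2-6\beta,2\beta,1,0,4)$. This can only have type C, with
$\beta=\frac13$. But then $P_4=(4,0,1,0,\frac43)$ has no type.

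Only B and C remain. A point has $b_1=1$ if its predecessor has type B, and
$b_2=1$ if its predecessor has type C.

\paragraph{The pattern BCC does not occur.}
Let $P_{-1},P_0,P_1$ have these types. Then $P_1$ has $b_2=1$ and $b_0=0$. So
$P_0$ has $b_4=0$, and $P_{-1}$ has $b_1=0$. Thus $P_{-2}$ has type C, and
$P_{-1}=(x+2,0,1,x,b_4)$ for some $x$. Since $P_0=(b_4-1,1,x,2,0)$ has type C, we
get $x=b_4\ge1$. Going back one step,
$P_{-2}=(\frac x2,\frac x2,1+\frac x2,0,x+2)$. Here $b_2\ne1$, so $P_{-3}$ has
type B and $x=2$. Then $P_{-3}=(3,2,0,2,2)$, which has neither $b_1=1$ nor
$b_2=1$.

\paragraph{The pattern BCBB does not occur.}
Let $P_{-2},\dots,P_1$ have these types. Then $P_{-1}$ has $b_1=1$, so $P_0$ has
$b_2=1$ and $b_4=2$. Thus $P_1$ has $b_0=1$ and $b_3=2$, and does not have type B.

\paragraph{The remaining orbits.}
A periodic word in B and C that avoids both patterns is constant or alternating.
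If every point has type B, then $b_1=1$, $b_4=2$ and $b_0=1$, which gives
$(1,1,0,0,2)$. If every point has type C, then $b_2=1$ and the other coordinates
vanish. If the types alternate, each point of type B has $b_2=1$ and $b_4=2$. Its
successor $(1,1,b_3,2,2b_1)$ has type C, so $b_3=2$, and the next point of type B
has $b_1=2$. The orbit is $(4,2,1,2,2)\leftrightarrow(1,1,2,2,4)$.

Restoring the normalisation \eqref{level} gives the classes of orders 5, 3, 17 and
17. Together with the identity and $x_0$, these are the entries of table
\ref{tab:F4}.

\end{document}
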